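# A short proof of spike concentration on an edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro proved that the Neumann problem for $-\varepsilon^2\Delta u+u=u^p$ in a three-dimensional domain with edges has solutions concentrating at strict local extrema of the opening angle. We give a short proof that treats maxima and minima, convex and re-entrant edges, and all $1<p<5$ together. An orthogonality identity gives nondegeneracy on a wedge, weak convergence replaces the boundary expansions, and a quadratic penalty replaces the projected Lyapunov–Schmidt equation.

## 1. Introduction

Let $1<p<5$ and let $\Omega\subset\mathbb R^3$ be a bounded domain. We seek weak solutions $u\in H^1(\Omega)$ of

$$-\varepsilon^2\Delta u+u=u^p,\quad u>0\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega. \tag{1}$$

The setting of [D] is a piecewise smooth domain with finitely many smooth edges, and a point $Q$ of an edge $\Gamma$ at which the opening angle $\alpha\in(0,2\pi)$ differs from $\pi$. We use only two features of this setting.

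- The Sobolev embedding $H^1(\Omega)\subset L^6(\Omega)$ holds, as it does on every Lipschitz domain.
- Near $Q$, the domain is the intersection or the union of $\{\psi_1>0\}$ and $\{\psi_2>0\}$, and $\Gamma=\{\psi_1=\psi_2=0\}$. Here $\psi_1,\psi_2$ are $C^2$ functions with linearly independent gradients. The intersection is the case $\alpha<\pi$ and the union is the case $\alpha>\pi$; compare [D, §2.2].

Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^p$ in $\mathbb R^3$. It is smooth, and it decays exponentially together with its first and second derivatives.

**Theorem** ([D, Theorem 1.1]). *Suppose that $Q$ is a strict local maximum or minimum of $\alpha$ on $\Gamma$, with $\alpha(Q)\ne\pi$. Then for all small $\varepsilon>0$, problem (1) has a solution $u_\varepsilon$ concentrating at $Q$. Precisely, there are points $Q_\varepsilon\in\Gamma$ with $Q_\varepsilon\to Q$ such that*

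$$u_\varepsilon=U\Big(\frac{\cdot-Q_\varepsilon}{\varepsilon}\Big)+w_\varepsilon,\qquad \varepsilon^{-3}\int_\Omega\big(\varepsilon^2|\nabla w_\varepsilon|^2+w_\varepsilon^2\big)\to0. \tag{2}$$

### Previous work and what is new

On smooth domains, Ni and Takagi showed that least-energy solutions concentrate at maxima of the mean curvature [NT]. The theorem above is due to Dipierro [D]. Her proof, also presented in her thesis, follows the perturbation scheme of [AM], and I know of no other. For related work on non-smooth domains, see [D2, Ko].

What is new here is the proof, which simplifies each of the three parts of [D].

1. **Nondegeneracy.** Section 3 of [D] uses eigenfunctions on a spherical lune, eigenvalue comparison, and separate arguments for $\alpha<\pi$ and $\alpha>\pi$. Lemma 1 excludes all nonconstant angular modes at once: any such mode would force $U$ to have Morse index at least two in $\mathbb R^3$.
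2. **Approximation.** Section 2.2 and Lemmas 4.1–4.3 of [D] flatten the boundary, expand the metric, cut off the profile and track the negative eigenspaces. Lemma 2 replaces all of this by one weak limit, using $U$ itself in Euclidean coordinates.
3. **Reduction.** Propositions 4.4–4.5 of [D] solve a projected equation on a moving subspace and estimate the derivative of the correction with respect to the spike's position. We add one square to the energy and work on a fixed space. No projection, multiplier or estimate of that derivative is needed.

Several ingredients have precedents. Reduction to the position of a spike goes back to Floer and Weinstein [FW]. Removing a kernel by adding a finite-rank term is a device used by Simon [S]. The use of a uniformly invertible linearization at a rough approximate solution is in the spirit of [OR]. Inverse-square weights are used to study Morse indices in [AG, CPP].

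### Notation and quoted facts

For an open set $D\subset\mathbb R^3$, let $\langle\cdot,\cdot\rangle_D$ and $\|\cdot\|_D$ be the inner product and norm of $H^1(D)$. Put

$$J_D(u)=\frac12\|u\|_D^2-\frac1{p+1}\int_Du_+^{p+1},\qquad b_D(v,\phi)=\langle v,\phi\rangle_D-p\int_DU^{p-1}v\phi .$$

Thus $b_D=J_D''(U)$. Write $b=b_{\mathbb R^3}$. Beyond textbook analysis, we use two classical facts about $U$ in the whole space. Both are also used in [D]; see [Kw] and [CGNT, Lemmas 2.1 and 2.2]. For $f\in H^1(\mathbb R^3)$:

- **(K)** If $b(f,\cdot)=0$, then $f=e\cdot\nabla U$ for some $e\in\mathbb R^3$.
- **(M)** If $\int U^pf=0$, then $b(f,f)\ge0$. In particular, $b$ is not negative definite on any two-dimensional subspace.

No result of [D] is used.

## 2. The kernel on a wedge

In cylindrical coordinates $(t,\rho,\theta)$, let $W=\{\rho>0,\ 0<\theta<\alpha\}$ with $0<\alpha<2\pi$. The functions $U$ and $\partial_tU$ do not depend on $\theta$, so they satisfy the Neumann condition on $\partial W$. Hence

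$$J_W'(U)=0,\qquad b_W(\partial_tU,\cdot)=0. \tag{3}$$

**Lemma 1.** *Let $\alpha\neq\pi$. If $v\in H^1(W)$ and $b_W(v,\cdot)=0$, then $v$ is a multiple of $\partial_tU$.*

*Proof.* For an integer $m\ge0$, put $\mu=m\pi/\alpha$ and

$$f(t,\rho)=\int_0^\alpha v\cos\mu\theta\,d\theta,\qquad\text{so that}\qquad \mu f=-\int_0^\alpha\partial_\theta v\,\sin\mu\theta\,d\theta .$$

Regard $f$ as an axisymmetric function on $\mathbb R^3$. By Cauchy–Schwarz, $\mu f/\rho\in L^2(\mathbb R^3)$ and $f\in H^1(\mathbb R^3)$; recall that a line is removable for $H^1$. Testing the equation for $v$ with $g\cos\mu\theta$ gives

$$b(f,g)=-\mu^2\int_{\mathbb R^3}\frac{fg}{\rho^2} \tag{4}$$

for every axisymmetric $g\in H^1(\mathbb R^3)$ with $\mu g/\rho\in L^2$. For $m=0$ the right side is read as zero.

If $m=0$, averaging test functions over rotations about the axis shows that $b(f,\cdot)=0$. By (K) and axisymmetry, $f$ is a multiple of $\partial_tU$.

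Let $m\ge1$. Then $\mu\ne1$, because $\alpha$ is not a multiple of $\pi$. Put $h=\partial_\rho U\not\equiv0$. The function $h\cos\theta$ is a Cartesian derivative of $U$, and it solves the linearized Neumann problem on the half-space $\{0<\theta<\pi\}$. The derivation of (4) applies there too. It shows that $h\in H^1(\mathbb R^3)$, that $h/\rho\in L^2$, and that $h$ satisfies (4) with $\mu=1$. Therefore

$$\mu^2\int\frac{fh}{\rho^2}=-b(f,h)=\int\frac{fh}{\rho^2},$$

which forces $b(f,h)=0$. By (4), $b(h,h)<0$, and also $b(f,f)<0$ unless $f=0$. So (M) gives $f=0$.

The functions $\cos(m\pi\theta/\alpha)$ form an orthogonal basis of $L^2(0,\alpha)$, and the lemma follows. ∎

## 3. Blowing up at the edge

Parametrize $\Gamma$ by arclength, as a $C^2$ curve $\gamma$ with $\gamma(0)=Q$, and write $\alpha(s)$ for the angle at $\gamma(s)$. Fix a small interval $I=[-a,a]$ on which $0$ is the only maximum point, or the only minimum point, of $\alpha$. For $s\in I$ and $0<\varepsilon\le1$, put

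$$D_{\varepsilon,s}=(\Omega-\gamma(s))/\varepsilon .$$

Scaling the Sobolev inequality of $\Omega$ and interpolating with $L^2$ gives

$$\|v\|_{L^q(D)}\le C\|v\|_D\qquad(2\le q\le6,\ D=D_{\varepsilon,s}). \tag{5}$$

Here and below, constants are independent of $\varepsilon$ and $s$.

The tangent wedge $W_s$ is the intersection, or the union, of the half-spaces $\{y:\nabla\psi_i(\gamma(s))\cdot y>0\}$. Its axis is $\mathbb R\gamma'(s)$ and its angle is $\alpha(s)\ne\pi$. If $\varepsilon_n\to0$ and $s_n\to s$, then

$$\varepsilon_n^{-1}\psi_i(\gamma(s_n)+\varepsilon_ny)\to\nabla\psi_i(\gamma(s))\cdot y$$

locally uniformly in $y$. This gives the only geometric fact we need:

**(G)** Each compact subset of $W_s$ eventually lies in $D_{\varepsilon_n,s_n}$, and each compact subset of $\mathbb R^3\setminus\overline{W_s}$ eventually lies outside it.

**Lemma 2.** *Write $D=D_{\varepsilon,s}$ and $Z=\gamma'(s)\cdot\nabla U$. Define a bounded self-adjoint operator $A$ on $H^1(D)$ by*

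$$\langle Av,\phi\rangle_D=b_D(v,\phi)+\int_DZv\int_DZ\phi .$$

*There are constants $c_0,c_1,M>0$ such that, as $\varepsilon\to0$, uniformly in $s\in I$:*

*(a) $J_D(U)\to c_0\alpha(s)$ and $\int_DZ^2\to c_1\alpha(s)$;*

*(b) $\|J_D'(U)\|\to0$;*

*(c) $A$ is invertible and $\|A^{-1}\|\le M$ once $\varepsilon$ is small.*

*Proof.* Since $I$ is compact and $\alpha$ is continuous, it suffices to consider sequences $\varepsilon_n\to0$ and $s_n\to s$. Write $D_n$ and $A_n$ for the corresponding domains and operators, and $W=W_s$.

(a) By (G) and dominated convergence, the limits are $J_W(U)$ and $\int_WZ^2$. Both integrands are symmetric about the axis of $W$. This gives (a), with

$$2\pi c_0=J_{\mathbb R^3}(U)=\Big(\frac12-\frac1{p+1}\Big)\int_{\mathbb R^3}U^{p+1},\qquad 2\pi c_1=\int_{\mathbb R^3}(\partial_1U)^2 .$$

For (b) and (c), take any $v_n$ with $\|v_n\|_{D_n}=1$, and extend both $v_n$ and $\nabla v_n$ by zero. Along a subsequence they converge weakly in $L^2(\mathbb R^3)$. By (G), the limits are the zero extensions of $v$ and $\nabla v$ for some $v\in H^1(W)$. By Rellich's theorem on balls inside $W$, we may also assume $v_n\to v$ almost everywhere. Since $v_n^2$ is bounded in $L^3$ by (5), it converges weakly in $L^3$ to $v^2$. Hence

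$$\int_{D_n}U^{p-1}v_n^2\to\int_WU^{p-1}v^2. \tag{6}$$

(b) Weak convergence and (3) give $J_{D_n}'(U)v_n\to J_W'(U)v=0$. The unit vectors $v_n$ were arbitrary, so (b) follows.

(c) A self-adjoint operator satisfying $\|v\|\le M\|Av\|$ for all $v$ is invertible. So if (c) fails, we can choose the sequences with $\|A_nv_n\|_{D_n}\to0$. Testing with a fixed $\phi\in H^1(\mathbb R^3)$ and passing to the limit gives

$$b_W(v,\phi)+\int_WZv\int_WZ\phi=0 .$$

Since $W$ is Lipschitz, every element of $H^1(W)$ is the restriction of such a $\phi$. Taking $\phi=Z$ and using (3), we get $\int_WZv=0$. Thus $b_W(v,\cdot)=0$. By Lemma 1, $v$ is a multiple of $Z$, and therefore $v=0$. Now (6) gives

$$\langle A_nv_n,v_n\rangle_{D_n}\ge1-p\int_{D_n}U^{p-1}v_n^2\to1,$$

a contradiction. ∎

## 4. Proof of the theorem

We hold the spike near $\gamma(s)$ with a quadratic penalty, and then choose $s$ so that the penalty vanishes.

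Work in $H=H^1(\Omega/\varepsilon)$, with $J=J_{\Omega/\varepsilon}$ and all integrals over $\Omega/\varepsilon$. Set

$$U_s=U(\cdot-\gamma(s)/\varepsilon),\qquad Z_s=\gamma'(s)\cdot\nabla U_s=-\varepsilon\,\partial_sU_s,$$

$$\ell(s,u)=\int(u-U_s)Z_s,\qquad F(s,u)=J(u)+\tfrac12\ell(s,u)^2 .$$

The functional $J$ is $C^2$, and $s\mapsto U_s$ and $s\mapsto Z_s$ are $C^1$ into $L^2$. So $F$ and $\nabla_uF$ are $C^1$ in $(s,u)$.

At $u=U_s$ we have $\nabla_uF=\nabla J(U_s)$, and the Hessian $A_s=\nabla_u^2F(s,U_s)$ is a translate of the operator $A$ of Lemma 2. Hence

$$\delta_\varepsilon:=\sup_{s\in I}\|\nabla_uF(s,U_s)\|\to0,\qquad\|A_s^{-1}\|\le M .$$

**Step 1. A critical point of $F(s,\cdot)$ for each $s$.** For $\|w\|\le1$, Hölder's inequality and (5) give

$$\|\nabla^2_uF(s,U_s+w)-A_s\|\le C\big\|(U_s+w)_+^{p-1}-U_s^{p-1}\big\|_{L^{(p+1)/(p-1)}}\le C\|w\|^{\min(1,p-1)} .$$

Fix $r\in(0,1]$, independent of $\varepsilon$ and $s$, so that this is at most $1/(2M)$ for $\|w\|\le r$. Then the map

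$$u\mapsto u-A_s^{-1}\nabla_uF(s,u)$$

is $\frac12$-Lipschitz on the ball $\|u-U_s\|\le r$, and it moves the centre by at most $M\delta_\varepsilon$. For small $\varepsilon$ it therefore has a unique fixed point $u(s)$ in that ball, and

$$\nabla_uF(s,u(s))=0,\qquad\|u(s)-U_s\|\le2M\delta_\varepsilon<r. \tag{7}$$

The Hessian at $u(s)$ is within $1/(2M)$ of $A_s$, so it is invertible. By the implicit function theorem and uniqueness, $s\mapsto u(s)$ is $C^1$.

**Step 2. Choice of $s$.** Let $E(s)=F(s,u(s))$. The Hessians are uniformly bounded on the balls of Step 1. Taylor's formula, (7) and Lemma 2(a) thus give

$$E(s)=J(U_s)+O(\delta_\varepsilon^2)=c_0\alpha(s)+o(1)\qquad\text{uniformly on }I .$$

Let $s_\varepsilon$ maximize $E$ on $I$ if $Q$ is a maximum of $\alpha$, and minimize $E$ otherwise. Since the extremum of $\alpha$ is strict, $s_\varepsilon\to0$. In particular, $E'(s_\varepsilon)=0$ for small $\varepsilon$.

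**Step 3. The penalty vanishes.** Since $\nabla_uF(s,u(s))=0$, the chain rule gives

$$E'(s)=\ell(s,u(s))\cdot(\partial_s\ell)(s,u(s)),$$

where $\partial_s\ell$ is taken with $u$ fixed. The function $\varepsilon\partial_sZ_s=\varepsilon\gamma''\cdot\nabla U_s-\nabla^2U_s[\gamma',\gamma']$ is uniformly bounded in $L^2$. By (7) and Lemma 2(a),

$$\varepsilon\,(\partial_s\ell)(s,u(s))=\int Z_s^2+\int(u(s)-U_s)\,\varepsilon\partial_sZ_s=c_1\alpha(s)+o(1)>0 .$$

So $u=u(s_\varepsilon)$ satisfies $\ell(s_\varepsilon,u)=0$, and consequently

$$\nabla J(u)=\nabla_uF(s_\varepsilon,u)=0 .$$

Testing this equation with the negative part of $u$ gives $u\ge0$. Also $u\not\equiv0$, because $J(u)=E(s_\varepsilon)\to c_0\alpha(0)>0$. The strong maximum principle gives $u>0$.

Thus $u_\varepsilon(x)=u(x/\varepsilon)$ solves (1), and (7) gives (2) with $Q_\varepsilon=\gamma(s_\varepsilon)$. ∎

**Remark.** Strictness was used only in Step 2. Let $\gamma(I)$ be any compact arc of the edge on which $\alpha\ne\pi$, and suppose $\max_I\alpha>\max_{\partial I}\alpha$. The same proof gives solutions for which $Q_\varepsilon$ approaches the set of maximum points of $\alpha$ on the arc. The same holds for minima. This is the variant indicated in [D, Remark 1.2].

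## 5. Complement: the size of the error

The theorem is now proved, and no rate of convergence was needed. For completeness we recover the rate found in [D, Proposition 4.4], and show that it also holds in the uniform norm.

**Proposition.** *If $\Omega$ is Lipschitz, the scaled integral in (2) is $O(\varepsilon^2)$, and $\|w_\varepsilon\|_{L^\infty(\Omega)}=O(\varepsilon)$.*

*Proof.* For almost every $x\in\partial\Omega$,

$$|(x-\gamma(s))\cdot\nu(x)|\le C|x-\gamma(s)|^2 .$$

Near $\gamma(s)$ this holds because both points lie on one $C^2$ surface $\{\psi_i=0\}$, and elsewhere it is trivial. Since $U$ is radial, on the boundary of $D=D_{\varepsilon,s}$ we obtain

$$|\partial_\nu U|\le C\varepsilon|y|\,|\nabla U|\le C\varepsilon\omega,\qquad\omega=e^{-\kappa|y|},$$

for some $\kappa>0$. By scaling, the trace embedding $W^{1,1}(D)\to L^1(\partial D)$ is uniformly bounded. Hence

$$|J_D'(U)\phi|=\Big|\int_{\partial D}\phi\,\partial_\nu U\Big|\le C\varepsilon\int_D\omega\,(|\phi|+|\nabla\phi|). \tag{8}$$

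So $\delta_\varepsilon\le C\varepsilon$, and (7) gives the first claim.

For the second we use Moser iteration. Translate $u$ to $D=D_{\varepsilon,s_\varepsilon}$ and put $w=u-U$. Then

$$\langle w,\phi\rangle_D=\int_DVw\phi-J_D'(U)\phi,$$

where $|V|\le p(u+U)^{p-1}$ is uniformly bounded in $L^{6/(p-1)}$. Set $q=12/(7-p)\in(2,6)$ and $N_\sigma=\max(\varepsilon,\|w\|_{L^\sigma})$.

Suppose $k\ge1$ and $N_{qk}<\infty$. For $L>0$, take $\eta=\min(|w|,L)^{k-1}$, $g=\eta w$ and $\phi=\eta^2w$. Then $\|g\|_D^2\le k\langle w,\phi\rangle_D$ and $|\phi|+|\nabla\phi|\le2\eta(|g|+|\nabla g|)$. Hölder's inequality and (8) give

$$k^{-1}\|g\|_D^2\le C\|g\|_{L^q}^2+C\varepsilon\|\omega\eta\|_{L^2}\|g\|_D\le CN_{qk}^{2k}+CN_{qk}^k\|g\|_D,$$

with $C$ independent of $k$ and $L$. Thus $\|g\|_D\le CkN_{qk}^k$. Using (5) and letting $L\to\infty$, we get $N_{6k}\le(Ck)^{1/k}N_{qk}$. Iterating with $k=(6/q)^j$ for $j=0,1,\dots$ gives $\|w\|_{L^\infty}\le CN_q\le C\varepsilon$. ∎

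## References

[AG] A. L. Amadori, F. Gladiali, *On a singular eigenvalue problem and its applications in computing the Morse index of solutions to semilinear PDE's*, arXiv:1805.04321.

[AM] A. Ambrosetti, A. Malchiodi, *Perturbation Methods and Semilinear Elliptic Problems on $\mathbb R^n$*, Progress in Mathematics 240, Birkhäuser.

[CGNT] S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007), 1070–1111; arXiv:math/0611483.

[CPP] G. Ciraolo, F. Pacella, C. C. Polvara, *Symmetry breaking and instability for semilinear elliptic equations in spherical sectors and cones*, arXiv:2305.10176.

[D] S. Dipierro, *Concentration of solutions for a singularly perturbed Neumann problem in non-smooth domains*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 107–126; arXiv:1010.0350. See also Chapter 3 of her Ph.D. thesis, SISSA, 2012.

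[D2] S. Dipierro, *Concentration of solutions for a singularly perturbed mixed problem in non-smooth domains*, J. Differential Equations 254 (2013), 30–66.

[FW] A. Floer, A. Weinstein, *Nonspreading wave packets for the cubic Schrödinger equation with a bounded potential*, J. Funct. Anal. 69 (1986), 397–408.

[Ko] A. Kosaka, *Condensation phenomena of a semilinear elliptic equation on non-smooth domains*, RIMS Kôkyûroku, no. 2032.

[Kw] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.

[NT] W.-M. Ni, I. Takagi, *Locating the peaks of least-energy solutions to a semilinear Neumann problem*, Duke Math. J. 70 (1993), 247–281.

[OR] O. Omel'chenko, L. Recke, *Boundary layer solutions to singularly perturbed problems via the implicit function theorem*, preprint, Humboldt-Universität zu Berlin, 2007.

[S] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983), 525–571.
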